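\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathtt{k}}\newcommand{\ee}{\mathtt{e}}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}\newcommand{\fn}{\mathfrak n}\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fgl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ga}{\alpha}\newcommand{\gb}{\beta}\newcommand{\gc}{\gamma}\newcommand{\gd}{\delta}
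\newcommand{\gep}{\epsilon}\newcommand{\gl}{\lambda}\newcommand{\gs}{\sigma}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\tl}{\widetilde\lambda}\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Span}{span}

\begin{document}
\title{The \v Sapovalov determinant and the Jantzen sum formula\\ for the modules $M^X(\gl)$ in all types.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a finite dimensional contragredient Lie superalgebra and $X$ an orthogonal set of positive isotropic roots. Musson introduced highest weight modules $M^X(\gl)$ with character $\ee^\gl p_X$, and gave a \v Sapovalov determinant and a Jantzen sum formula for them in type A. We compute the determinant for every $\fg$, every Borel subalgebra and every $X$. The resulting sum formula holds precisely outside a finite union $Z_X$ of affine subspaces of codimension at least two. It holds for all $\gl$ if $M^X(\gl)$ is replaced by a suitable module with the same character.

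The set $Z_X$ is already non-empty for $\fgl(2,2)$, so the type A formula needs a correction. For $\fgl(n,n)$ its components have unbounded codimension. Finally we determine when the maximal finite dimensional quotient of $M^X(\gl)$ is simple for $\fgl(m,n)$. This settles a conjecture of Musson.
\end{abstract}

\noindent \ref{intro}. Introduction.\\
\ref{borel}. Changing the Borel subalgebra.\\
\ref{mods}. Highest weight modules with prescribed characters.\\
\ref{det}. The \v Sapovalov determinant.\\
\ref{sum}. The Sum Formula.\\
\ref{typeA}. The Type A Case.\\
Appendix \ref{low}: Low Dimensional Cases.

\section{Introduction.}\label{intro}
The ground field $\kk$ is algebraically closed of characteristic zero. The determinant of the contravariant form on a Verma module was found by \v Sapovalov \cite{Sh}, and Jantzen \cite{J} turned its factorization into a sum formula. For Lie superalgebras the determinant is due to Kac \cite{K2}, see also \cite{G} and \cite{M} Chapter 10. Oshima and Yamazaki \cite{OY} extended it to parabolic Verma modules with purely even Levi factor.

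The sum formula for a Verma module over a superalgebra contains terms which are not characters of Verma modules. Musson \cite{M1} realized these terms by highest weight modules, and more generally defined a module $M^X(\gl)$ for an orthogonal set $X$ of isotropic roots. These modules need not be parabolically induced. The main results of \cite{M1} are a determinant formula and a sum formula for $M^X(\gl)$ when $\fg=\fgl(m,n)$. Other types are left open there, as is a conjecture on finite dimensional quotients. The later papers \cite{M2}, \cite{M3} develop the theory of \v Sapovalov elements, and we know of no subsequent work on these two problems. Both are taken up here.

\subsection{Preliminaries.}
Let $\fg$ be a finite dimensional contragredient Lie superalgebra with indecomposable Cartan matrix. In type A we use $\fgl(m,n)$. Let $\fh$ be a Cartan subalgebra, $\Delta$ the set of roots, and $(\;,\;)$ a non-degenerate invariant form on $\fh^*$. We fix an \emph{arbitrary} positive system $\Delta^+$, with simple roots $\Pi$, Borel subalgebra $\fb$ and $\rho=\rho_0-\rho_1$. Let $\Gamma$ be the $\Q$-span of $1$ and the numbers $(\ga,\gb)$ with $\ga,\gb\in\Delta$.

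If $V\subseteq\fh^*$ is spanned by roots, the \emph{Levi subalgebra} $\fg_V$ is the sum of $\fh$ and the root spaces for the roots in $V$. Its positive roots are $\Delta_V^+=\Delta^+\cap V$, and its Weyl vector is $\rho_V$. The general results below and their proofs apply equally to $\fg_V$, with the same $\Gamma$.

For a set $Y$ of roots with even part $Y_0\subseteq\Delta_0^+$ and odd part $Y_1$, put
\[
p=\frac{\prod_{\ga\in\Delta_1^+}(1+\ee^{-\ga})}{\prod_{\ga\in\Delta_0^+}(1-\ee^{-\ga})},\qquad
p_Y=p\,\frac{\prod_{\ga\in Y_0}(1-\ee^{-\ga})}{\prod_{\ga\in Y_1}(1+\ee^{-\ga})}=\sum_\eta\bp_Y(\eta)\ee^{-\eta}.
\]
These are expanded as power series in the $\ee^{-\ga}$, $\ga\in\Pi$. We allow $Y_1$ to contain negative roots. For non-isotropic $\ga$ set $t_\ga(\gl)=(\gl+\rho,\ga^\vee)$. Call $(\ga,r)$ \emph{admissible} if $\ga$ is a positive non-isotropic root, $\ga/2$ is not a root, and $r$ is a positive integer which is odd if $\ga$ is odd.

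Let $G_\eta(\gl)$ be the Gram matrix of the symmetric contravariant form $\langle\;,\;\rangle$ on $M(\gl)^{\gl-\eta}$ in a PBW basis, with the highest weight vector $v$ of norm $1$. Write $\doteq$ for equality up to a non-zero constant. The formula for Verma modules (\cite{K2}, \cite{G}, \cite{M}) is
\begin{equation}\label{verma}
\det G_\eta\doteq\prod_{(\ga,r)\ \rm admissible}(t_\ga-r)^{\bp(\eta-r\ga)}\prod_{\gb>0\ \rm isotropic}(\gl+\rho,\gb)^{\bp_{\{\gb\}}(\eta-\gb)}.
\end{equation}
Through the associated sum formula it gives the \emph{linkage principle}: any composition factor of the maximal submodule of $M(\gl)$ occurs in some $M(\gl-r\ga)$ with $\ga\in\Delta^+$, $r\ge1$ and $2(\gl+\rho,\ga)=r(\ga,\ga)$.

Let $X$ be a set of pairwise orthogonal positive isotropic roots, and $\cH_X=\{\gl\mid(\gl+\rho,X)=0\}$. Choose $\xi\in\fh^*$ orthogonal to $X$ and to no root outside $\pm X$. For $\gl\in\cH_X$ put $\tl=\gl+T\xi$ and $C=\kk[T]_{(T)}$. Let $N$ be the quotient of the Verma module $M(\tl)_C$ by the radical of its form, and set
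\[M^X(\gl)=N/TN.\]
This module has character $\ee^\gl p_X$, and agrees with Musson's module whenever the latter is defined (Section \ref{mods}). The term $M_i^X(\gl)$ of its \emph{Jantzen filtration} is the image of $\{u\in N\mid\langle u,N\rangle\subseteq T^iC\}$.

On $\cH_X$ the matrix $G_\eta$ has generic rank $\bp_X(\eta)$. The \emph{\v Sapovalov determinant} $D^X_\eta$ is the greatest common divisor, in the coordinate ring $R$ of $\cH_X$, of the minors of this size. Thus its order along a hypersurface is the valuation of the determinant of the form on the deformed module at the generic point of the hypersurface.

\subsection{Main Themes.}
\textbf{A. The determinant.}

Let $\ga\notin\pm X$ be a root and $V=\Span(X,\ga)$. By Lemma \ref{class}, $\fg_V$ has exactly one irreducible component $\fk$ whose root system is not $\{\pm\gc\}$ with $\gc\in X$. We call $\fk$ an \emph{$X$-component}. Let $X_\fk$ be the set of its roots lying in $X$, and put $W=\Delta_V^+$. If $X_\fk$ is empty, then $\fk$ is of type $\fsl(2)$, $\osp(1,2)$ or $\fgl(1,1)$. Otherwise it is of type $\fsl(2,1)$, $\osp(3,2)$ or $\fgl(2,2)$.

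Denote the simple roots of $\fk$, in the order of the diagram, by $\gs_1,\gs_2,\dots$, and write $\gs_{12}=\gs_1+\gs_2$ and so on. For $\fsl(2,1)$ and $\osp(3,2)$, let $\gc$ be the root in $X_\fk$, and $\ga$ the positive even root which is not twice a root. For $\fgl(2,2)$ we record the parities of the simple roots. Its positive even roots $(\ga,\ga')$ are $(\gs_1,\gs_3)$, $(\gs_{12},\gs_{23})$ and $(\gs_2,\gs_{123})$ for the parities $010$, $111$ and $101$ respectively.

We define a family $\cP_X$ of pairs $(\ell,c)$, where $\ell$ is an affine function on $\cH_X$ and $c=\sum_\eta c(\eta)\ee^{-\eta}$. It contains
\[(t_\ga-r,\ \ee^{-r\ga}p_{s_\ga X})\quad\text{for each admissible pair }(\ga,r).\]
In addition each $X$-component contributes a pair for every row of this table that applies to it.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|l|c|l|}\hline
&\fk&\text{condition}&\ell&c\\ \hline
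1&\fgl(1,1)&&(\gl+\rho,\gs_1)&\ee^{-\gs_1}p_{X\cup\{\gs_1\}}\\
2&\fsl(2,1),\ \osp(3,2)&s_\ga\gc<0&t_\ga&p_{s_\ga X}\\
3&\fsl(2,1),\ \osp(3,2)&0<s_\ga\gc<\gc&t_\ga&p_X-p_{s_\ga X}\\
4&\osp(3,2)&\gc\notin\{\gs_1,\gs_2\}&t_\ga-1&2\ee^{-\gs_{12}}p_W\\
5&\fgl(2,2),\ 010&X_\fk=\{\gs_{12},\gs_{23}\}&t_\ga&p_X-p_{s_\ga X}\\
6&\fgl(2,2),\ 010&X_\fk=\{\gs_2,\gs_{123}\}&t_\ga-1&2\ee^{-\gs_2-\gs_{123}}p_W\\
7&\fgl(2,2),\ 111&X_\fk=\{\gs_1,\gs_3\}&t_\ga&p_{s_\ga X}\\
8&\fgl(2,2),\ 111&X_\fk=\{\gs_2,\gs_{123}\}&t_\ga&p_{s_\ga X}+p_{s_{\ga'}X}+2\ee^{-\gs_1-\gs_3}p_W\\
9&\fgl(2,2),\ 101&X_\fk=\{\gs_1,\gs_3\}&t_\ga&p_{s_{\ga'}X}\\
10&\fgl(2,2),\ 101&X_\fk=\{\gs_{12},\gs_{23}\}&t_\ga&p_X-p_{s_\ga X}+p_{s_{\ga'}X}\\ \hline
\end{array}
\]

\begin{theorem}\label{A}
For every $\fg$, $\fb$, $X$ and $\eta$ we have $\displaystyle D^X_\eta\doteq\prod_{(\ell,c)\in\cP_X}\ell^{\,c(\eta)}$.
\end{theorem}

For the distinguished Borel subalgebra of $\fgl(m,n)$ only rows 1, 3, 5 and 6 occur. The admissible pairs and rows 1, 3 and 6 give the four factors in \cite{M1} Section 11. Row 5 is absent there, but it is needed. For instance, take $\fg=\fgl(2,2)$, $X=\{\gep_1-\gd_1,\gep_2-\gd_2\}$ and $\eta=\gep_2-\gd_1$. Then $G_\eta$ is the $1\times1$ matrix $(\gl+\rho,\eta)$.

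\medskip\noindent\textbf{B. The sum formula.}

For $\gl\in\cH_X$ the determinant predicts that the Jantzen sum is
\[S^X(\gl)=\ee^\gl\sum_{(\ell,c)\in\cP_X,\ \ell(\gl)=0}c.\]
Since the modules $M^X(\gl)$ need not form a flat family, the prediction can fail in codimension two or more.

\begin{theorem}\label{B}
For every $\fg$, $\fb$ and $X$ there is a subset $Z_X$ of $\cH_X$, independent of $\xi$, with the following properties.
\begin{itemize}
\item[\rm(a)] For each $\gl\in\cH_X$ there is a module $\cT$ in $\cO$ such that
\[\sum_{i>0}\ch M_i^X(\gl)=S^X(\gl)+2\ch\cT.\]
We have $\cT=0$ if and only if $\gl\notin Z_X$. In this case $M^X(\gl)$ does not depend on $\xi$.
\item[\rm(b)] The set $Z_X$ is a finite union of affine subspaces of codimension at least two in $\cH_X$. Each is defined by equations $(\gl+\rho,\ga)=a_\ga$ with $\ga\in\Delta$, $a_\ga\in\Gamma$, and one of these roots $\ga$ is not orthogonal to $X$. If $X\subseteq\Pi$, then $Z_X$ is empty.
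\item[\rm(c)] For every $\gl\in\cH_X$ there is a $U(\fg)_C$-lattice $\widehat N\supseteq N$ in $N\otimes_C\kk(T)$ on which the form is $C$-valued, such that the Jantzen filtration of $\widehat M=\widehat N/T\widehat N$ satisfies
\[\sum_{i>0}\ch\widehat M_i=S^X(\gl).\]
The module $\widehat M$ has character $\ee^\gl p_X$, and $\widehat N=N$ if and only if $\gl\notin Z_X$.
\end{itemize}
\end{theorem}

\noindent\textbf{C. The exceptional set.}

The sum formula in \cite{M1} is stated for all $\gl\in\cH_X$, with no term $\cT$. In that generality it is not correct.

\begin{example}
Let $\fg=\fgl(2,2)$ with the distinguished Borel subalgebra, $X=\{\gs_{123}\}$, $\gl=0$ and $\eta=\gs_2+\gs_{123}$. Both $S^X(0)$ and the formula of \cite{M1} give
\[\ee^{-\gs_1}p_{\{\gs_{23}\}}+\ee^{-\gs_3}p_{\{\gs_{12}\}}+\ee^{-\gs_2}p_{\{\gs_2,\gs_{123}\}},\]
in which $\ee^{-\eta}$ has coefficient $0+0+2$. But $\bp_X(\eta)=3$ and $L(0)$ is trivial. So $M_1^X(0)^{-\eta}$ alone has dimension $3$.
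\end{example}

One might hope to repair the formula by adding a few more rows, coming from subalgebras of slightly larger rank. The next result shows that no bound on the rank suffices.

\begin{theorem}\label{C}
Let $\fg=\fgl(r+1,r+1)$ with the distinguished Borel subalgebra, where $r\geq1$, and $X=\{\gep_1-\gd_{r+1}\}$. There is a dominant weight $\gl_r\in Z_X$ such that the least codimension of a component of $Z_X$ through $\gl_r$ tends to infinity with $r$.
\end{theorem}

We do not obtain a closed formula for $\ch\cT$, or a list of the components of $Z_X$.

\medskip\noindent\textbf{D. Finite dimensional quotients.}

Let $\fg=\fgl(m,n)$ with the distinguished Borel subalgebra, let $\gl$ be dominant, and let $B(\gl)$ be the set of positive odd roots orthogonal to $\gl+\rho$. Musson conjectured that the maximal finite dimensional quotient of $M^X(\gl)$ is simple, \cite{M1} Section 1.2. Some condition on $X$ is needed, since $X=\emptyset$ gives the Kac module $K(\gl)$. We find the exact condition.

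If $B(\gl)$ is empty, $K(\gl)$ is simple. Otherwise, after twisting by a multiple of the supertrace, all $a_i=(\gl+\rho,\gep_i)$ and $b_j=(\gl+\rho,\gd_j)$ are integers. Call an integer a \emph{cross}, a \emph{core} position or \emph{empty} according as it lies in both, one or neither of the sets $\{a_i\}$, $\{b_j\}$. The crosses correspond to the roots in $B(\gl)$. Let $B^\circ(\gl)$ consist of the roots whose cross has an empty position as its nearest non-core neighbor on the left.

\begin{theorem}\label{D}
For $X\subseteq B(\gl)$, the maximal finite dimensional quotient of $M^X(\gl)$ is simple if and only if $B^\circ(\gl)\subseteq X$. In particular the conjecture holds for $X=B(\gl)$.
\end{theorem}

\noindent\textbf{Organization of the paper.}

Section \ref{borel} gives a reduction to Levi subalgebras over Artinian rings. Section \ref{mods} applies it to the elementary divisors of the form. Theorems \ref{A} and \ref{B} are proved in Sections \ref{det} and \ref{sum}, and Theorems \ref{C} and \ref{D} in Section \ref{typeA}. The appendix contains the computations behind the table. The plan of reducing the determinant to small subalgebras is that of \cite{M1}, where the reduction uses the type A equivalences of \cite{CMW}.

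\section{Changing the Borel subalgebra.}\label{borel}
Let $A$ be a commutative Artinian local $\kk$-algebra with residue field $F$. Fix $\nu\in\fh^*\otimes A$, with image $\bar\nu\in\fh^*\otimes F$. For a positive system $P$, let $L_P$ be the quotient of the Verma module over $A$ with highest weight $\nu-\rho_P$ by the radical of its form. This radical is the largest submodule meeting $Av$ trivially. Put
\[\chi_P=\sum_\eta\operatorname{length}_A\bigl(L_P^{\nu-\rho_P-\eta}\bigr)\,\ee^{-\eta}.\]
The next lemma adapts to the ring $A$ a familiar property of Enright and twisting functors, see \cite{KT}, \cite{Ma}, \cite{CMW} and \cite{GS}.

\begin{lemma}\label{wall}
Let $\ga$ be simple in $P$ with $(\bar\nu,\ga)\notin\Gamma$. Let $P'$ be obtained from $P$ by changing the sign of the multiples of $\ga$. If $\ga$ is isotropic, then $\chi_{P'}=\ee^\ga\chi_P$. Otherwise let $\ga_0$ be the even root in $\{\ga,2\ga\}$. Then
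\[(1-\ee^{\ga_0})\chi_{P'}=\ee^{\ga_0-\ga}(1-\ee^{-\ga_0})\chi_P.\]
\end{lemma}
\begin{proof}
If $\ga$ is isotropic, $e_{-\ga}v$ is a highest weight vector for $P'$ of weight $\nu-\rho_{P'}$, and $e_\ga e_{-\ga}v$ is a unit multiple of $v$. Hence $L_P\cong L_{P'}$.

Suppose $\ga$ is not isotropic, and let $e,h,f$ be an $\fsl(2)$-triple for $\ga_0$. The eigenvalues of $h$ are not integers modulo the maximal ideal of $A$. So $f$ is injective on $L_P$, and $L_P=\bigoplus_{j\ge0}f^jK$, where $K=\ker e$. Localize at the powers of $f$ and put $\Phi=(L_P)_f/L_P$. The kernel of $f$ on $\Phi$ is $f^{-1}K$.

Let $\fm^\pm$ be the sum of the root spaces for $\pm(P\cap P')$. Both are stable under $\operatorname{ad}e_{\pm\ga}$. Commuting powers of $f$ past $\fm^\pm$, we see that the vectors $e_{-\ga}^jv$, $j\in\Z$, are killed by $\fm^+$ and generate $(L_P)_f$ over $U(\fm^-)_A$. For $j<0$, the vector $e_\ga e_{-\ga}^jv$ is a unit multiple of $e_{-\ga}^{j-1}v$, by the usual formulas for $\fsl(2)$ and $\osp(1,2)$. Therefore $\Phi$ is generated by the image $v'$ of $e_{-\ga}^{-1}v$. This is a highest weight vector for $P'$ of weight $\nu-\rho_{P'}$. The module $Av'$ is free, since $v'$ is obtained by applying $f^{-1}$ to $v$ or to a multiple of $e_{-\ga}v$. So $L_{P'}$ is a quotient of $\Phi$.

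In both of these modules $\ker f$ is a complement to the image of $e$. Hence the kernel of $f$ on $L_{P'}$ is a quotient of $f^{-1}K$. This proves the coefficientwise inequality $\le$ in the asserted formula. Exchanging $P$ and $P'$ gives the reverse inequality.
\end{proof}

Let $\chi^V$ be the corresponding series for $\fg_V$, the positive system $\Delta_V^+$ and the same $\nu$.

\begin{proposition}\label{levi}
If $(\bar\nu,\ga)\notin\Gamma$ for all roots $\ga\notin V$, then $\chi_{\Delta^+}=\chi^V p_{\Delta_V^+}$.
\end{proposition}
\begin{proof}
Take a real functional vanishing on $V$ and on no other root, and add a small multiple of a functional defining $\Delta^+$. This defines a positive system containing $\Delta_V^+$ in which $V$ is spanned by simple roots. A minimal gallery from $\Delta^+$ to this system crosses only walls of roots outside $V$. At each such wall $\chi^V$ is unchanged, and $p_{\Delta_V^+}$ satisfies the same relation as $\chi_P$ does in Lemma \ref{wall}. So we may assume that $V$ is spanned by simple roots.

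Then $\rho-\rho_V$ is orthogonal to $V$. Let $L^V$ be the analog of $L_P$ for $\fg_V$ with highest weight $\nu-\rho$, and let $I$ be the module induced from $L^V$ via $\fb+\fg_V$. It is enough to show that $I\to L_{\Delta^+}$ is injective. If not, the kernel contains a non-zero singular vector killed by the maximal ideal of $A$, say of weight $\nu-\rho-\eta$. Then $L(\bar\nu-\rho-\eta)$ is a composition factor of $M(\bar\nu-\rho)$ over $F$. The linkage principle and the hypothesis give $\eta\in V$. So the vector lies in $L^V$, where it generates a submodule meeting $Av$ trivially. This is impossible.
\end{proof}

\section{Highest weight modules with prescribed characters.}\label{mods}
\begin{lemma}\label{class}
The set $X$ is linearly independent and $\Delta\cap\Span X=\pm X$. If $V=\Span(X,\ga)$ for a root $\ga\notin\pm X$, then $\fg_V$ has a unique component $\fk$ other than those with roots $\pm\gc$, $\gc\in X$. It has rank $|X_\fk|+1$, and is of one of the six types listed in the introduction.
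\end{lemma}
\begin{proof}
The simple roots of the Levi subalgebra for $\Span X$ are isotropic and pairwise orthogonal. So they are its only positive roots, and they form a basis of $\Span X$. This gives the first statement.

It follows that exactly one component $\fk$ of $\fg_V$ has rank $r=|X_\fk|+1$, and that the others are as stated. By Kac's classification \cite{K1}, the form on the span of the roots of $\fk$ is non-degenerate unless $\fk=\fgl(d,d)$. In that case $r=2d-1$ and the radical is spanned by the supertrace. Since $X_\fk$ spans an isotropic subspace of dimension $r-1$, either $r\le2$ or $\fk=\fgl(2,2)$. The algebras of rank two with an isotropic root are $\fsl(2,1)$ and $\osp(3,2)$.
\end{proof}

Apply Proposition \ref{levi} with $V=\Span X$ and $A=\kk(T)$. It shows that the simple module $L(\tl)$ over $\kk(T)$ has character $\ee^{\tl}p_X$. Since $N$ is a lattice in $L(\tl)$, we get
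\[\ch M^X(\gl)=\ee^\gl p_X.\]
Taking for $A$ the fraction field of $R$ shows that $G_\eta$ has generic rank $\bp_X(\eta)$ on $\cH_X$. The module over $\kk(T)$ constructed in \cite{M1} is a highest weight module with the character of $L(\tl)$, so it equals $L(\tl)$. Hence the two definitions of $M^X(\gl)$ agree.

Now let $C'$ be any discrete valuation ring containing $\kk$, with uniformizer $T$, and let $\mu\in\fh^*\otimes C'$. Let $T^{a_{\eta,j}}$ be the non-zero elementary divisors of $G_\eta(\mu)$, and put
\[E(\mu)=\sum_{\eta,j}z^{a_{\eta,j}}\ee^{-\eta},\qquad J(\mu)=\sum_{\eta,j}a_{\eta,j}\,\ee^{-\eta}.\]
Thus $J$ is the derivative of $E$ at $z=1$. It records the valuations of the Gram determinants of the Verma module modulo its radical. Diagonalizing the form gives, as in \cite{J},
\begin{equation}\label{jan}
\sum_{i>0}\ch M_i^X(\gl)=\ee^\gl J(\tl).
\end{equation}

\begin{corollary}\label{elem}
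Suppose that the residue of $(\mu+\rho,\ga)$ is not in $\Gamma$ for all roots $\ga\notin V$. Then
\[E(\mu)=E^V(\mu+\rho-\rho_V)\,p_{\Delta_V^+},\]
where $E^V$ is the series for $\fg_V$. Also $E^V$ is the product of the series for the components of $\fg_V$.
\end{corollary}
\begin{proof}
For $A=C'/T^iC'$, the coefficient of $\ee^{-\eta}$ in $\chi_{\Delta^+}$ is $\sum_j\max(i-a_{\eta,j},0)$. The second differences of this function of $i$ count the $a_{\eta,j}$ with each given value. So the formula follows from Proposition \ref{levi}. For the last statement, the form on a Verma module for $\fg_V$ is the tensor product of the forms for the components.
\end{proof}

\section{The \v Sapovalov determinant.}\label{det}
If $\fg$ has rank $|X|+1$, its Gram matrices on $\cH_X$ are polynomials in a single affine function $t$. The following result is proved in Appendix \ref{low}.

\begin{proposition}\label{local}
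Suppose $\fg$ is of one of the six types in Lemma \ref{class}, and has rank $|X|+1$. For $n\in\kk$, the series $J$ at $t=n+T$ is the sum of those $c$ for which $(\ell,c)\in\cP_X$ and $\ell$ vanishes at $t=n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\fq$ be a height one prime of $R$. Take $C'=R_\fq$, and let $\mu$ be the tautological point of $\cH_X$ over $C'$. The coefficient of $\ee^{-\eta}$ in $J(\mu)$ is the order of $D_\eta^X$ at $\fq$. Let $V$ be spanned by the roots $\ga$ for which $(\gl+\rho,\ga)$ is congruent modulo $\fq$ to an element of $\Gamma$.

If $V=\Span X$, Corollary \ref{elem} gives $J(\mu)=0$, and no $\ell$ lies in $\fq$. Otherwise $\fq$ defines a hyperplane in $\cH_X$, and $V=\Span(X,\ga)$ for some root $\ga$. Let $\fk$ be the corresponding $X$-component. The other components of $\fg_V$ have $E=1$. So
\[J(\mu)=J^\fk\,p_W,\]
where $J^\fk$ is given by Proposition \ref{local}. The pairs in $\cP_X$ with $\ell\in\fq$ all come from $\fk$ or from its roots. The reflections in these roots fix $X\setminus X_\fk$. Hence multiplication by $p_W$ turns each series $c$ for $(\fk,X_\fk)$ into the corresponding series for $(\fg,X)$. The two sides of the theorem therefore have the same order at every $\fq$.
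\end{proof}

\section{The Sum Formula.}\label{sum}
\subsection{The non-flat locus.}
Let $L_R$ be the Verma module over $R$, with the tautological highest weight, modulo its radical. Denote its weight spaces by $L_\eta$.

\begin{lemma}\label{pluck}
The ideal of minors of $G_\eta$ of size $\bp_X(\eta)$ equals $D^X_\eta\fa_\eta^2$, for an ideal $\fa_\eta$ of $R$ contained in no height one prime. For a prime $\fp$, the module $(L_\eta)_\fp$ is free if and only if $\fa_\eta\not\subseteq\fp$. In that case its Gram determinant is a unit multiple of $D^X_\eta$.
\end{lemma}
\begin{proof}
Put $r=\bp_X(\eta)$. The matrix $\Lambda^rG_\eta$ is symmetric of rank one, and $R$ is factorial. So $\Lambda^rG_\eta\doteq D_\eta^X\pi\pi^{\rm t}$, where $\pi$ is the Pl\"ucker vector of the row space, scaled to have coprime entries. Let these entries generate $\fa_\eta$.

If one of them is a unit in $R_\fp$, the row space has a basis over $R_\fp$ containing an identity submatrix. The corresponding map onto $R_\fp^r$ has the same kernel as $G_\eta$, so $(L_\eta)_\fp$ is free. Conversely, if it is free, then $G_\eta=B^{\rm t}G'B$ with $B$ surjective and $G'$ the Gram matrix of $(L_\eta)_\fp$. Then $\Lambda^rB$ is unimodular and is a unit multiple of $\pi$. The remaining assertions follow.
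\end{proof}

Define $Z_X$ to be the union of the zero sets of the ideals $\fa_\eta$. By \eqref{jan}, Lemma \ref{pluck} and Theorem \ref{A},
\begin{equation}\label{defect}
\sum_{i>0}\ch M_i^X(\gl)=S^X(\gl)+2\sum_\eta v_T\bigl(\fa_\eta(\tl)\bigr)\,\ee^{\gl-\eta}.
\end{equation}
The last sum vanishes exactly when $\gl\notin Z_X$. In that case $M^X(\gl)$ is the fiber of $L_R$ at $\gl$, so it is independent of $\xi$.

\subsection{Proof of Theorem \ref{B}.}
\textit{Step 1. The set $Z_X$ is closed.}
Let $Y$ be an irreducible component of its closure, with prime ideal $\fp$. The module $L_R/\fp L_R$ is finitely generated over $(R/\fp)\otimes U(\fn_0^-)$. Apply generic freeness (\cite{E} Theorem 14.4) to an associated graded module. We find a dense open subset of $Y$ over which $L_R/\fp L_R$ is free. On this subset the fiber dimension of every $L_\eta$ is constant. The subset meets $Z_X$, so for some $\eta$ this dimension exceeds $\bp_X(\eta)$. Hence $Y$ lies in the zero set of $\fa_\eta$. Thus $Z_X$ is closed, of codimension at least two, and each component lies in the zero set of a single $\fa_\eta$.

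\medskip\noindent\textit{Step 2. The components.}
If $X\subseteq\Pi$, then $L_R$ is a quotient of the module induced from a rank one module for $\fb+\sum_{\gc\in X}\fg^{-\gc}$. The weight spaces have the same ranks, so the two modules are equal. Hence $Z_X$ is empty.

For an irreducible closed subset $Y\subseteq\cH_X$, let $V$ be spanned by the roots $\ga$ for which $(\gl+\rho,\ga)$ is constant on $Y$ with value in $\Gamma$. Let $Z^V_X$ be the exceptional set for $\fg_V$. We claim that
\begin{equation}\label{ZV}
Y\subseteq Z_X\quad\Longleftrightarrow\quad Y+\rho-\rho_V\subseteq Z_X^V.
\end{equation}
Choose a discrete valuation ring in the fraction field of $R$ which dominates the local ring of $Y$, and let $\mu$ be the tautological point. By Lemma \ref{pluck}, $Y\subseteq Z_X$ if and only if
\[J(\mu)-\sum_\eta v_T(D^X_\eta)\,\ee^{-\eta}\ne0.\]
Each of the two terms is $p_{\Delta_V^+}$ times its analog for $\fg_V$. For the first this is Corollary \ref{elem}. For the second it follows from Theorem \ref{A}, since the functions $\ell$ vanishing on $Y$ come from roots in $V$. This proves \eqref{ZV}.

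Now let $Y$ be a component of $Z_X$. The set $Z_X^V$ is stable under translation by $V^\perp$, and the affine subspace $Y+V^\perp$ determines the same $V$. By \eqref{ZV} it lies in $Z_X$, so it equals $Y$.

Suppose all roots in $V$ were orthogonal to $X$. In an irreducible component of rank at least two, no root is orthogonal to all the roots. So $X$ would consist of simple roots of $\fg_V$, and $Z_X^V$ would be empty. This contradiction completes the proof of (b).

\medskip\noindent\textit{Step 3. The lattice $\widehat N$.}
Choose $\xi'\perp X$ such that the linear forms $(T\xi+S\xi',\ga)$ and $(T\xi+S\xi',\gb)$ are independent whenever the roots $\ga,\gb$ are independent modulo $\Span X$. This excludes only finitely many hyperplanes. Put
\[R'=\kk[T,S]_{(T,S)},\qquad\gl'=\gl+T\xi+S\xi',\]
and let $N'$ be $M(\gl')_{R'}$ modulo its radical. By (b), the inverse image of $Z_X$ in $\operatorname{Spec}R'$ is at most the closed point. So by Lemma \ref{pluck}, for each height one prime $\fq$ of $R'$, the weight spaces of $N'_\fq$ are free. Their Gram determinants are unit multiples of the non-zero elements $D^X_\eta(\gl')$.

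Let $N''$ be the intersection of these modules $N'_\fq$. It is stable under $\fg$, and the form on it is $R'$-valued because $R'$ is normal. Its weight spaces are the double duals of those of $N'$. They are free, being reflexive over a regular local ring of dimension two. Their Gram determinants are unit multiples of $D^X_\eta(\gl')$, since this holds at every height one prime.

Put $\widehat N=N''/SN''$. Its weight spaces are free over $C$, with Gram determinants $D^X_\eta(\tl)\neq0$ up to units. Moreover $\widehat N\otimes_C\kk(T)=N'_{(S)}/SN'_{(S)}$ is generated by $v$ and has a non-degenerate form. So it is $L(\tl)$, and $\widehat N\supseteq N$. Theorem \ref{A} now gives the formula in (c).

Comparing Gram determinants, we see that the weight spaces of $Q=\widehat N/N$ have lengths $v_T(\fa_\eta(\tl))$. In particular $Q=0$ exactly when $\gl\notin Z_X$. This completes (c).

Finally put $\cT=\bigoplus_iT^iQ/T^{i+1}Q$. The first summand is a quotient of the finite length module $\widehat M$, and each later summand is a quotient of the preceding one. Each weight occurs in only finitely many summands, so the sum is finite. Now (a) follows from \eqref{defect}.\hfill$\Box$

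\section{The Type A Case.}\label{typeA}
\subsection{Translation functors.}
Let $\fg=\fgl(m,n)$ with the distinguished Borel subalgebra. We describe an integral weight by its \emph{$a$-entries} $(\gl+\rho,\gep_i)$ and its \emph{$b$-entries} $(\gl+\rho,\gd_j)$, where $(\gep_i,\gep_i)=1=-(\gd_j,\gd_j)$. It is dominant when the former strictly decrease and the latter strictly increase. We use two results of Brundan \cite{Br}.

First, there are exact functors $F_c,E_c$ $(c\in\Z)$ on the integral part of $\cO$. They are obtained by tensoring with the natural module or its dual and projecting to a central character. They act termwise on the expansion of a character in Verma characters. The operator $F_c$ sends $\ch M(\mu)$ to the sum of the Verma characters obtained by changing one $a$-entry from $c$ to $c+1$, or one $b$-entry from $c+1$ to $c$. The operator $E_c$ makes the reverse changes.

Second, for dominant $\mu$, join each cross to an empty position on its right by a \emph{cap}. This is done by ignoring the core positions and matching crosses and empty positions as left and right parentheses. Then $L(\mu)$ occurs in $K(\gl)$ if and only if $\gl$ arises from $\mu$ by moving some crosses to the right ends of their caps. For this formulation see \cite{BS} and \cite{MS} Section 3.

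Let $\mu$ be dominant, with $c$ non-empty and $c+1$ empty. An \emph{elementary move} applies $F_c$ if $c$ is an $a$-entry, and $E_c$ otherwise. It sends $\ch M(\mu)$ to a single character $\ch M(\mu')$, with $\mu'$ dominant.

\begin{lemma}\label{move}
An elementary move sends $L(\mu)$ to a module with $L(\mu')$ as a composition factor.
\end{lemma}
\begin{proof}
Another Verma character can contribute to $\ch M(\mu')$ only if $c$ is a cross, say with root $\gc$. That character is $\ch M(\mu+\gc)$, which does not occur in $\ch L(\mu)$. So $\ch M(\mu')$ has coefficient one in the image of $\ch L(\mu)$. All weights of the image are at most $\mu'$, and the result follows.
\end{proof}

Suppose a cap $(a,b)$ has only core positions beneath it. To \emph{open} it, shift these one step to the right by elementary moves, starting with the rightmost, and then apply $F_a$. Afterwards all of $[a,b]$ consists of core positions.

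If $\gc$ is the root of a cross $c$ of $\gl$, then
\[\ee^\gl p_{\{\gc\}}=\sum_{j\ge0}(-1)^j\ch M(\gl-j\gc).\]
We write this as $z_c\otimes u$. Here $z_c=\sum_j(-1)^j(c-j\,|\,c-j)$ occupies the two slots of $\gc$, and $u$ records the other entries. The operators $F_d$ and $E_d$ act on such products as derivations. Consecutive terms cancel, giving
\begin{equation}\label{inert}
F_dz_c=E_dz_c=0\quad(d\ne c),\qquad F_cz_c=(c+1\,|\,c).
\end{equation}

\subsection{Proof of Theorem \ref{D}.}
Write $\|Y\|$ for the sum of the roots in $Y$. For $X'\subseteq X$ we have
\begin{equation}\label{filt}
\ch M^{X'}(\gl)=\sum_{Y\subseteq X\setminus X'}\ch M^X(\gl-\|Y\|).
\end{equation}
The maximal finite dimensional quotient of $M^X(\gl)$ is $K(\gl)$ modulo the image of the kernel of $M(\gl)\to M^X(\gl)$.

Suppose $B^\circ(\gl)\subseteq X$, and let $L(\mu)$, $\mu\ne\gl$, be a composition factor of $K(\gl)$. We show that it does not occur in $M^X(\gl)$. Among the caps of $\mu$ that are used in passing to $\gl$, choose one, $(a,b)$, with no other beneath it. The diagrams of $\gl$ and $\mu$ agree strictly between $a$ and $b$, and the non-core positions there are matched by caps. So the root $\gc$ of the cross $b$ of $\gl$ lies in $B^\circ(\gl)$, and hence in $X$.

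Let $\Theta$ be the functor which opens the caps of $\mu$ beneath $(a,b)$, innermost first, and then opens $(a,b)$. By Lemma \ref{move}, $\Theta L(\mu)\neq0$. Write $\ch M^{\{\gc\}}(\gl)=z_b\otimes u$. All factors of $\Theta$ have indices in $[a,b-1]$, so by \eqref{inert} they act only on $u$. On $[a,b]$ the diagram of $u$ is that of $\mu$, except that $a$ is empty. So every factor but the last is an elementary move for $u$. The last factor $F_a$ finds $a$ and $a+1$ empty, and gives zero. Hence $L(\mu)$ does not occur in $M^{\{\gc\}}(\gl)$. By \eqref{filt} it does not occur in $M^X(\gl)$.

Conversely, suppose the root of the cross $b$ lies in $B^\circ(\gl)\setminus X$. Let $a$ be the nearest empty position on the left of $b$, and obtain $\mu$ from $\gl$ by moving this cross to $a$. Then $(a,b)$ is a cap of $\mu$, so $L(\mu)$ occurs in $K(\gl)$.

By \eqref{filt}, any composition factor of the kernel of $M(\gl)\to M^X(\gl)$ occurs in some $M(\gl-\|Y\|)$ with $\emptyset\ne Y\subseteq X$. Let $c$ be the cross of a root in $Y$, and count the $a$-entries that are at least $c$. By the linkage principle, this number does not increase on passing to a composition factor. It is the same for $\mu$ as for $\gl$, because $c\notin[a,b]$, and it is smaller for $\gl-\|Y\|$. So $L(\mu)$ does not occur in the kernel. It therefore survives in the maximal finite dimensional quotient.\hfill$\Box$

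\subsection{Proof of Theorem \ref{C}.}
Let $\gl=\gl_r$ be the dominant weight with crosses at $1,\dots,r$ and $2r$. The root in $X$ belongs to the cross $2r$. Put
\[\Psi_c=F_cE_{c+1}F_{c+2}\cdots F_{2r-c},\qquad\Theta=\Psi_0\Psi_1\cdots\Psi_r.\]
Let $\kappa$ be the dominant weight with $a$-entries $1,3,\dots,2r+1$ and $b$-entries $0,2,\dots,2r$. Let $\phi(M)$ be the coefficient of $\ch M(\kappa)$ in $\ch\Theta M$. Since $\kappa$ is typical and dominant, $\phi(M)=[\Theta M:L(\kappa)]\geq0$. We evaluate $\phi$ in three cases.

(i) Write $\ch M^X(\gl)=z_{2r}\otimes u$. The functors $\Psi_r,\dots,\Psi_1$ open the $r$ nested caps of $u$ and do not affect $z_{2r}$. They leave $b$-entries $1,3,\dots,2r-1$ and $a$-entries $2,4,\dots,2r$ in $u$. To reach a typical weight, the first operator $F_{2r}$ of $\Psi_0$ must act on $z_{2r}$. To reach the entries of $\kappa$, each subsequent operator, of index $d$ say, must lower the entry $d+1$ of $u$. So exactly one term of $\ch\Theta M^X(\gl)$ has the entries of $\kappa$ in some order, and it is $\ch M(\kappa)$. Thus $\phi(M^X(\gl))=1$.

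(ii) Since $\gl$ is dominant and $|X|=1$, the sum $S^X(\gl)$ involves only admissible pairs and row 1. The term $\ee^{s_\ga\cdot\gl}p_{s_\ga X}$ arises from $\ch M^X(\gl)$ by a non-trivial permutation of the slots. As $\Theta$ commutes with permutations, $\phi$ vanishes on it by (i).

A term from row 1 has the form $z_{2r}\otimes z_{c-1}\otimes u_c$, where $1\le c\le r$ and $u_c$ is $u$ with the cross $c$ deleted. The factors of $\Psi_r,\dots,\Psi_c$ have indices in $[c,2r-1]$, so they act only on $u_c$. The last of them, $F_c$, finds $c$ and $c+1$ empty. Hence $\phi(S^X(\gl))=0$.

(iii) The character of $K(\gl)$ is the antisymmetrization of $\ch M(\gl)$. So in applying $\Theta$ we may discard terms with a repeated $a$-entry or $b$-entry. After $\Psi_r,\dots,\Psi_2$ we have crosses at $1$ and $2r$, with core positions between them. The factors of $\Psi_1$ other than $F_1$ move the second cross to position $2$, and then $F_1$ gives zero. Hence $\Theta K(\gl)=0$, and $\phi(L(\gl))=0$.

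By (i) and (iii), $\phi(M^X_1(\gl))=1$. With (ii), this shows that the Jantzen sum differs from $S^X(\gl)$. Hence $\gl\in Z_X$.

Let $Y$ be a component of $Z_X$ through $\gl$, of codimension $d$ in $\cH_X$. The space $V$ in \eqref{ZV} has dimension $d+1$, and $\gl+\rho-\rho_V\in Z_X^V$. For fixed $d$ there are only finitely many possibilities for $(\Delta_V^+,X)$ up to isomorphism. Theorem \ref{B}(b) for $\fg_V$ therefore gives a finite set $\Sigma_d$, independent of $r$, such that $(\gl+\rho,\ga)\in\Sigma_d$ for some root $\ga$ not orthogonal to $X$. But all such roots satisfy $|(\gl+\rho,\ga)|\ge r$. So each value of $d$ occurs for only finitely many $r$.\hfill$\Box$

\appendix
\section{Low Dimensional Cases.}\label{low}
We prove Proposition \ref{local}. If $X$ is empty it is \eqref{verma}. For the other types put $t=t_\ga=n+T$, with $\ga$ as in the table. Let $N$ be the corresponding lattice in the simple module $L$ over $\kk(T)$, and write
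\[\cJ=\ee^\gl J,\qquad R_0=\ee^\gl p_X,\qquad R_\ga=\ee^{s_\ga\cdot\gl}p_{s_\ga X},\qquad\Xi=\prod_{\gb\in\Delta_0^+}(1-\ee^{-\gb}).\]
Here $\gl$ is the highest weight at $T=0$. Characters of torsion modules are computed using lengths. The use of odd reflections and $\fg_0$-decompositions follows \cite{M1} Appendix B, where $\fsl(2,1)$ and $\fgl(2,2)$ are studied for the distinguished Borel subalgebra.

\subsection{Two general computations.}
\textit{Odd reflections.} Let $\gb$ be a simple isotropic root, and use primes for the adjacent Borel subalgebra.

If $\gb\in X$, then $e_{-\gb}v=0$. So $N'=N$ and $\cJ'=\cJ$. Here $\gl+\rho$ is replaced by $\gl+\rho+\gb$, and $\gb\in X$ is replaced by $-\gb$.

If $\gb\notin X$, then $\gl+\rho$ and $X$ are unchanged, and $N'$ is generated by $e_{-\gb}v$, whose norm is $\doteq t$. So $\cJ'=\cJ$ if $n\ne0$. If $n=0$, then $TN\subseteq N'\subsetneq N$, and the form must be divided by $T$. This gives
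\begin{equation}\label{odd}
\cJ'=\cJ+2\ch(N/N')-R_0.
\end{equation}
In all cases $R_0$ and $R_\ga$ are unchanged, because $\ee^{-\rho}p$ and $\ee^{\gl+\rho}/\prod_{\gc\in X}(1+\ee^{-\gc})$ are unchanged.

\medskip\noindent\textit{Restriction to $\fg_0$.} The algebra $[\fg_0,\fg_0]$ is a product of copies of $\fsl(2)$, and the weights of $L$ are non-integral for each copy. So $L$ is an orthogonal sum of simple Verma modules for $\fg_0$. Their highest weights $\mu_j$ are distinct and can be read off from $\Xi R_0$. In particular a $\fg_0$-singular vector of any other weight is zero.

Choose $b_j\in N$ of weight $\mu_j$, with non-zero projection $u_j$ to the $j$th summand. Put $N_0=\bigoplus U(\fn_0^-)_Cb_j$. The change of basis from the $b_j$ to the $u_j$ is unitriangular. So the determinant formula for $\fsl(2)$ gives
\begin{equation}\label{g0}
\cJ=\Xi^{-1}\sum_j\ee^{\mu_j}\Bigl(v_T\langle u_j,u_j\rangle+\sum_\gb\ee^{-n_{j\gb}\gb}\Bigr)-2\ch(N/N_0).
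\end{equation}
The inner sum is over those $\gb\in\Delta_0^+$ for which the \emph{shifted weight} $(\mu_j+\rho_0,\gb^\vee)$ has a positive integer value $n_{j\gb}$ at $T=0$. Norms below are given up to non-zero constants.

\subsection{The Case of $\fsl(2,1)$.}
Take two odd simple roots $\gc,\gb$, with $X=\{\gc\}$ and $\ga=\gc+\gb$. Then $N=N_0$, with $b_j=v,\,e_{-\gb}v$. These vectors are $\fg_0$-singular, with norms $1,t$ and shifted weights $t+1,t$. By \eqref{g0}, $\cJ=R_\ga$ for $n\in\Z_{\ge0}$, and $\cJ=0$ otherwise. This gives row 2.

Reflection at $\gc$ replaces $t$ by $t+1$. It gives the case $s_\ga\gc>\gc$, where no row applies. Reflection at $\gb$ gives the case $0<s_\ga\gc<\gc$. At $n=0$ the generator of $N/N'$ is killed by both negative simple root vectors, so $\ch(N/N')=\ee^\gl=R_0-R_\ga$. By \eqref{odd}, $\cJ'=R_0-R_\ga$. This is row 3.

\subsection{The Case of $\osp(3,2)$.}
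Take the simple roots $\gb=\gd-\gep$ and $\ga=\gep$, so that $\rho=-\gb/2$. The other positive system is obtained by reflection at $\gb$.

\medskip\noindent\textit{The case $X=\{\gb\}$.} Here $t_\gd=-t$. We claim that $\cJ=R_\gep$ for $n\in\Z_{>0}$, that $\cJ=R_\gd$ for negative odd $n$, and that $\cJ=0$ otherwise.

For a variable highest weight in $\fh^*$, use a PBW basis of vectors $bv$ and $be_{-\gb}v$, where $b$ does not involve $e_{-\gb}$. The columns of $G_\eta$ of the second kind are divisible by $(\gl+\rho,\gb)$, which is the norm of $e_{-\gb}v$. Divide them by this factor and restrict to $\cH_X$. The matrix becomes block triangular. Its diagonal blocks are Gram matrices of the modules induced from the characters $\gl$ and $\gl-\gb$ of $\fb+\fg^{-\gb}$. For the second block this holds because $e_{-\gb}v$ is a highest weight vector for the adjacent Borel subalgebra. These induced modules are the lattices $N$, by their ranks. So \eqref{verma} gives
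\[
\cJ(\gl)+\cJ(\gl-\gb)=\begin{cases}\ch M(s_\gep\cdot\gl)&n\in\Z_{>0},\\ \ch M(s_\gd\cdot\gl)&n\text{ negative and odd},\\ \ee^{\gl-\gep-\gd}p_{\{\gep+\gd\}}&n=0,\\0&\text{otherwise.}\end{cases}
\]
This recursion determines $\cJ$ by induction on $\eta$, and $\gl-\gb$ has parameter $n+2$. The claimed values satisfy it, for three reasons:
\begin{itemize}
\item $R_\gs(\gl)+R_\gs(\gl-\gb)=\ch M(s_\gs\cdot\gl)$ for $\gs=\gep,\gd$;
\item $R_\gep=R_\gd$ at $n=1$;
\item $R_\gep(\gl-\gb)=\ee^{\gl-\gep-\gd}p_{\{\gep+\gd\}}$ at $n=0$.
\end{itemize}
This proves the claim. In particular the induced module $M^{\{\gb\}}(\gl)$ is simple at $n=0$.

Reflection at $\gb$ replaces $t$ by $t-2$. Using $R_\gep=R_\gd$ at $n=1$, we obtain the terms for the admissible pairs, and one extra term $R_\gep$ at $n'=0$. This is row 2.

\medskip\noindent\textit{The case $X=\{\gep+\gd\}$.} Here $t_\gd=t$. Take an $\fsl(2)$-triple $e,h,x$ for $\gep$, with $x\in\fg^{-\gep}$. Put
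\[f_1=e_{-\gb},\qquad f_2=[x,f_1],\qquad f_3=[x,f_2],\qquad y=f_2^2.\]
Then $y$ is central in $U(\fn^-)$ and $[f_1,f_3]=-2y$. Also $f_1^2=f_3^2=[f_1,f_2]=[f_2,f_3]=0$. Finally $[e,f_2]=2f_1$, $[e,f_3]=2f_2$ and $hv=(t-1)v$. We have
\begin{align*}
t(t-1)f_3v&=2x(tf_2-xf_1)v,&(t+1)f_1f_3v&=2(xf_1f_2-y)v,\\
t(t+1)f_2f_3v&=2x(ty+xf_1f_2)v,&(t-1)f_1f_2f_3v&=2y(xf_1-f_2)v.
\end{align*}
In the first relation the difference of the two sides is $\fg_0$-singular of weight $\gl-\gep-\gd$, so it is zero. Applying $f_1$ to it and cancelling $t-2$ gives the second. Applying $f_2$ to the first, using the second and cancelling $t-3$ gives the third. Applying $f_2$ to the second gives the fourth.

Put $a=\ee^{-\gep}$, $d=\ee^{-\gd}$ and $u=\ee^{-\gb}=d/a$. The data for \eqref{g0} are as follows, with shifted weights listed for $(\gep,2\gd)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|cccc|}\hline
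b_j&v&f_1v&f_2v&f_1f_2v\\
\ee^{\mu_j-\gl}&1&u&d&ud\\
\text{shifted weight}&(t,\frac{t+3}2)&(t+2,\frac{t+1}2)&(t,\frac{t+1}2)&(t+2,\frac{t-1}2)\\
\langle u_j,u_j\rangle&1&t&(t-1)^2/(t+1)&t(t-1)\\ \hline
\end{array}
\]
To find the norms, note that at $\eta=\gb,\ \gd,\ \gb+\gd$ the weight spaces of $L$ are those of the Verma module. By \eqref{verma} their determinants are $t$, $t(t-1)^2$ and $t(t-1)$. The vector $xf_1v$ has norm $t(t+1)$.

The lattice $N$ is spanned over $C[x,y]$ by the $b_j$ and the four vectors on the left sides of the relations. Hence $N=N_0$ unless $n\in\{1,0,-1\}$. In these three cases $T(N/N_0)=0$, and $T$ identifies $N/N_0$ with the $\kk[x,y]$-submodule of $N_0/TN_0$ generated by
\[\{x(f_2-xf_1)v,\ y(f_2-xf_1)v\},\qquad\{x^2f_1v,\ x^2f_1f_2v\},\qquad\{(xf_1f_2-y)v\}\]
respectively. So $\Xi\ee^{-\gl}\ch(N/N_0)$ equals $d(1-\Xi)$, $ad(1+d)$ and $d^2$ respectively. Moreover
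\[\Xi\ee^{-\gl}R_0=(1+d)(1+u),\quad\Xi\ee^{-\gl}R_\gep=a^n(1+d)(1+ad),\quad\Xi\ee^{-\gl}R_\gd=ud^n(1+d)(1+ad).\]
Substitution in \eqref{g0} gives
\[
\cJ=\begin{cases}R_\gep&n\ge2\text{ even},\\R_\gep+R_\gd&n\ge3\text{ odd},\\R_\gep+R_\gd+2\ee^{\gl-\gd}&n=1,\\R_0-R_\gep&n=0,\end{cases}
\]
and $\cJ=0$ otherwise. This gives rows 3 and 4.

Now reflect at $\gb$. At $n=1$ we have $\gl-\gd=\gl'-\gep$, and $\gep$ is the sum of the new simple roots. This gives row 4 again. At $n=0$, the module $N/N'$ is a non-zero quotient of the simple module $M^{\{\gb\}}(\gl)$, whose character is $R_\gep$. So \eqref{odd} gives $\cJ'=R_\gep$, which is row 2.

\subsection{The Case of $\fgl(2,2)$.}
Use matrix units $E_{ij}$, with $1,2$ even and $3,4$ odd. The form is contravariant for $E_{ij}\mapsto E_{ji}$. Start from the simple roots
\[\gs_1=\gep_1-\gd_1,\qquad\gs_2=\gd_1-\gep_2,\qquad\gs_3=\gep_2-\gd_2,\]
with parities $111$. Then $\rho$ is a multiple of the supertrace, and we may twist the highest weight by such multiples. Put $x=E_{21}$, $y=E_{43}$, $a=\ee^{-\ga}$ and $b=\ee^{-\ga'}$. Shifted weights are listed for $(\ga,\ga')$.

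\medskip\noindent\textit{The case $X=\{\gs_1,\gs_3\}$.} The highest weight is $t(\gep_1-\gd_1)$, and $t_{\ga'}=-t$. We have $N=N_0$, with
\[b_j=v,\quad E_{23}v,\quad E_{41}v,\quad w=E_{41}E_{23}v.\]
The shifted weights are $(t+1,1-t)$, $(t,-t)$, $(t,-t)$ and $(t-1,-t-1)$. The first three vectors are $\fg_0$-singular, with norms $1,t,t$. Since $E_{12}w=-yv$, we find
\[\langle w,w\rangle=\langle xyv,xyv\rangle=-t^2,\qquad\langle w,xyv\rangle=t.\]
So the projection of $w$ has norm $1-t^2$. Also
\[\Xi\ee^{-\gl}R_\ga=a^n(a+b+\ee^{-\gs_2}+\ee^{-\gs_{123}}),\]
and $R_{\ga'}$ is given by the same expression with $b^{-n}$ in place of $a^n$. By \eqref{g0}, $\cJ=R_\ga$ for $n\in\Z_{\ge0}$, $\cJ=R_{\ga'}$ for $n\in\Z_{\le0}$, and $\cJ=0$ otherwise. This is row 7.

Reflection at $\gs_1$ gives parities $101$ and replaces $t$ by $t+1$. The extra term is then $R_{\ga'}$ at $n'=0$, which is row 9. Reflection at $\gs_2$ gives parities $010$. At $n=0$ we have $\ch(N/N')=\ee^\gl=R_0-R_\ga$, so \eqref{odd} gives row 5.

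\medskip\noindent\textit{The case $X=\{\gs_2,\gs_{123}\}$.} The highest weight is $t(\gep_1-\gd_2)$, with $t_{\ga'}=t$ and $E_{23}v=0$. Put $f_1=E_{31}$, $f_2=E_{42}$, $f_3=E_{41}$, $g_1=\ee^{-\gs_1}$ and $g_2=\ee^{-\gs_3}$. Thus $g_1b=g_2a=\ee^{-\gs_{123}}$. The vectors
\[b_j=v,\quad f_1v,\quad f_2v,\quad f_1f_2v\]
are $\fg_0$-singular, with norms $1,t,t,t^2$. Their shifted weights are $(t+1,t+1)$, $(t,t+2)$, $(t+2,t)$ and $(t+1,t+1)$. We have $f_1f_2f_3v=0$ by the character of $L$, and
\[(t+1)f_3v=(yf_1-xf_2)v,\qquad tf_3f_1v=xf_1f_2v,\qquad tf_3f_2v=yf_1f_2v.\]
Indeed each difference is killed by $E_{12}$ and $E_{34}$, and its weight is not one of the $\mu_j$.

Hence $\Xi\ee^{-\gl}\ch(N/N_0)$ is $g_1b$ at $n=-1$, is $g_1g_2(1-\Xi)$ at $n=0$, and is zero otherwise. Moreover $\Xi\ee^{-\gl}R_0=(1+g_1)(1+g_2)$ and
\[\Xi\ee^{-\gl}R_\ga=a^n(a+g_1+g_2a^2+g_1g_2a).\]
The formula for $R_{\ga'}$ is obtained by exchanging $(a,g_1)$ and $(b,g_2)$. By \eqref{g0},
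\[\cJ=R_\ga+R_{\ga'}\quad(n\in\Z_{>0}),\qquad\cJ=R_\ga+R_{\ga'}+2\ee^\gl g_1g_2\quad(n=0),\]
and $\cJ=0$ otherwise. This is row 8. Reflection at $\gs_2$ gives parities $010$ and replaces $t$ by $t+1$, which yields row 6.

Finally reflect at $\gs_1$, obtaining parities $101$. Only $n=0$ needs attention. We have
\[E_{13}f_1v=Tv,\qquad E_{23}f_1v=xv,\qquad E_{13}xv=0.\]
So $N'$ is generated over $C[x,y]\otimes\Lambda(f_2,f_3)$ by $f_1v$, $Tv$ and $xv$. Using the three relations above and $f_2x=xf_2+f_3$, we find that $N/N'$ is free over $\kk[y]$ on $v$, $f_2v$, $f_3v$ and $f_3f_2v$. Therefore
\[\ch(N/N')=\ee^\gl\,\frac{(1+g_2)(1+g_2a)}{1-b}=R_0-R_\ga-\ee^\gl g_1g_2.\]
Now \eqref{odd} gives $\cJ'=R_0-R_\ga+R_{\ga'}$, which is row 10.

Up to isomorphism these cases cover all positive systems and all choices of $X$. This completes the proof of Proposition \ref{local}.\hfill$\Box$

\end{document}
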